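# A short proof of well-posedness for an evaporation front in a porous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lippoth and Prokert proved short-time existence and uniqueness in $L_p$ for an elliptic–parabolic moving boundary problem that models evaporation. We give a short proof using only classical results on scalar Dirichlet problems and Sobolev spaces. A skew reflection reduces the two phases to one elliptic phase. Maximal regularity for that phase follows from one weighted integration by parts. The proof works for all $p>n+2$ and gives more time regularity than the original theorem.

## 1. The result

### 1.1 The problem

Let $n\ge2$, $\mathbb T=\mathbb R^{n-1}/\mathbb Z^{n-1}$ and $\alpha,\beta,\kappa\in\mathbb R$. A front $x_n=h(x,t)$ divides $\mathbb T\times(0,1)$ into two phases. The pressure $P$ is harmonic in $\{0<x_n<h\}$, and the humidity $\nu$ solves the heat equation in $\{h<x_n<1\}$. Both equal $1$ on the front and $0$ on the fixed boundaries. The front moves by
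$$h_t=\kappa+(1+|\nabla_xh|^2)(\beta\nu_{x_n}-\alpha P_{x_n}).$$

We use the fixed-domain formulation of [LP]. Fix $H\in(0,1)$ and let $\Omega=\mathbb T\times(-H,1-H)$, with coordinates $(x,y)$ and gradient $\nabla=(\nabla_x,\partial_y)$. Put $\Omega_\pm=\Omega\cap\{\pm y>0\}$, $\Gamma=\{y=0\}$, $\Sigma_\pm=\partial\Omega_\pm\setminus\Gamma$ and $J=(0,T)$.

Substitute $x_n=\psi(x,y,t)$, where $\psi|_\Gamma=h$, and write $\psi^\pm=\psi|_{\Omega_\pm}$. Define a symmetric matrix $a_\psi$ and two operators by
$$a_\psi(\xi,r)\cdot(\xi,r)=\Big|\xi-\frac{r\nabla_x\psi}{\psi_y}\Big|^2+\frac{r^2}{\psi_y^2},\qquad \Lambda_\psi^-=-a_\psi:\nabla^2,\qquad \Lambda^+_\psi=\partial_t-a_\psi:\nabla^2 .$$
The pullbacks $q^-$ of $P$ and $q^+$ of $\nu$ satisfy
$$\Lambda^\pm_\psi q^\pm=\frac{q^\pm_y}{\psi^\pm_y}\Lambda_\psi^\pm\psi^\pm\ \text{ in }\Omega_\pm,\qquad q^\pm|_\Gamma=1,\quad q^\pm|_{\Sigma_\pm}=0,\quad q^+(0)=\hat\nu_0. \tag{1}$$
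With $\mathbf z=(\nabla_x\psi,\psi_y^+,\psi_y^-,q^+_y,q^-_y)|_\Gamma$, the law of motion becomes
$$\partial_t(\psi|_\Gamma)=F(\mathbf z):=\kappa+(1+|\nabla_x\psi|^2)\Big(\beta\frac{q_y^+}{\psi_y^+}-\alpha\frac{q_y^-}{\psi_y^-}\Big). \tag{2}$$

Let $p>n+2$, and let the initial front be $h_0\in W_p^{2-2/p}(\mathbb T)$ with $0<h_0<1$. A *reference chart* is a function $\psi_0\in W_p^2(\Omega\times(0,\tau))$ with
$$\inf\partial_y\psi_0>0,\qquad \psi_0|_{\Sigma_-}=0,\qquad\psi_0|_{\Sigma_+}=1,\qquad \psi_0(x,0,0)=h_0(x).$$

Reference charts exist. Take a smooth $h_*$ close to $h_0$, and put $s_1=(1-H)h_*$ and $s_2=H(1-h_*)$. The function
$$\frac{s_1(H+y)}{s_1(H+y)+s_2(1-H-y)}$$
is a reference chart for $h_*$, with $y$-derivative at least $s_1s_2$. Add to it a $W^2_p$ extension of $h_0-h_*$, obtained by applying the inverse trace theorem twice and cutting off near $\Sigma_\pm$. This extension is small in $W_p^2\subset C^1$, so the sum is a reference chart for $h_0$.

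Fix any reference chart and write $\Lambda_0^\pm=\Lambda^\pm_{\psi_0}$. The linearization of $\psi\mapsto\Lambda^\pm_\psi\psi$ at $\psi_0$ has the form
$$L^\pm=\Lambda_0^\pm+b_0\cdot\nabla,\qquad |b_0|\le C|\nabla^2\psi_0|.$$
As in [LP], the unknown chart is $\psi^\pm=\psi_0+\phi^\pm$, where
$$L^\pm\phi^\pm=0\ \text{ in }\Omega_\pm,\qquad\phi^\pm|_\Gamma=\varphi,\quad\phi^\pm|_{\Sigma_\pm}=0,\quad\phi^+(0)=0,\quad\varphi(0)=0. \tag{3}$$

### 1.2 The theorem

On a strip $O=\mathbb T\times I$, with $I$ a bounded interval, we use
$$W_p^{2,1}=L_p(J;W^2_p(O))\cap W^1_p(J;L_p(O)),\qquad X=L_p(J;W^2_p(O))\cap W_p^1(J;W^1_p(O)).$$
On the front we use
$$X_\Gamma=L_p(J;W_p^{2-1/p}(\mathbb T))\cap W^1_p(J;W_p^{1-1/p}(\mathbb T)).$$
Let $q_0^+\in W_p^{2,1}$ and $q_0^-\in X$ be the solutions of (1) for $\psi=\psi_0$. They exist by Lemma 2 below.

**Theorem.** *Let $p>n+2$, and let $h_0,\psi_0$ be as above. Let $\hat\nu_0\in W_p^{2-2/p}(\Omega_+)$ equal $1$ on $\Gamma$ and $0$ on $\Sigma_+$. Assume*
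$$\alpha\,\partial_yq_0^-+\beta\,\partial_yq_0^+<0\quad\text{on }\Gamma\text{ at }t=0. \tag{4}$$
*Then, for some $T\in(0,\tau)$, problem (1)–(3) has exactly one solution with*
$$q^+,\phi^+\in W^{2,1}_p,\qquad q^-,\phi^-\in L_p(J;W^2_p(\Omega_-)),\qquad\varphi\in X_\Gamma.$$
*This solution satisfies $\inf\psi^\pm_y>0$ and, for every $\theta\in(0,1)$,*
$$q^-,\phi^-\in X\subset W_p^\theta(J;W_p^{2-\theta}(\Omega_-)),\qquad \varphi\in W_p^{3/2-1/(2p)}(J;L_p(\mathbb T)).$$

### 1.3 Previous work and what is new

The best previous result, and the only previous proof that I know, is Theorem 2.5 of Lippoth and Prokert [LP]. It assumes
$$p>n+\tfrac32+\sqrt{2n+\tfrac14},\qquad \frac{p-1}{p(p-n)}<\theta<\frac12\Big(1-\frac{n+1}p\Big).$$
It gives existence and uniqueness in the subclass of ours where $q^-,\phi^-\in W_p^\theta(J;W_p^{2-\theta})$ and $\varphi\in W_p^{1+\theta}(J;L_p)$. Since then $p>n+2$ and $0<\theta<\frac12-\frac1{2p}$, our theorem contains theirs.

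In the notation of the arXiv version of [LP], $z_n=H+y$, $\sigma=\psi_0-H-y$, $u^\pm=q^\pm-q^\pm_0$ and $\kappa=1/\mu$, and $\alpha,\beta$ have been divided by $\mu$. Our (1)–(2) is their (2.13), which they rearrange by Taylor's formula into (2.18). Our (3) is their (2.17) and (2.19). Condition (4) is their (2.12), up to a positive factor. The boundary values of $\hat\nu_0$ are the compatibility conditions implicit in their (2.11).

Their work builds on the $L_p$ theory of the one-phase Stefan problem by Solonnikov and Frolova [SF, F]. Bazaliy and Degtyarev [BD] treat a different elliptic–parabolic free boundary problem in Hölder spaces.

The main contribution here is the proof. It replaces the three technical parts of [LP] as follows.

| In [LP] | Here |
|---|---|
| Newton polygon theory [DK] for an inhomogeneous boundary symbol | A reflection (§4) and an integration by parts (§3) |
| A two-sided regularizer for the coupled system, built from a partition of unity | A direct estimate with variable coefficients (§3) |
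| Elliptic theory and product estimates in spaces of negative order in space and fractional order in time | Divergence form (§2) and a contraction with no fractional time derivatives (§5) |

The larger range of $p$, the larger uniqueness class and the extra time regularity are by-products.

The choice (3), which cancels the top-order terms in the bulk, is from [LP], following [SF]. The symbol computation in [LP, §3.2] already indicates that the time derivative in the heat equation is of lower order at the front. Our integration by parts is the one in the classical proof of Hardy's inequality.

## 2. Dirichlet problems

We may assume $T<\tau\le1$. The norms $\|\cdot\|_p$ and $\|\cdot\|_\infty$ are taken over space and time. Constants never depend on $T$ or on the unknown functions. We write $o(1)$ for a bound that tends to zero as $T\to0$, uniformly in the unknown functions.

Fix $\delta$ with $0<4\delta<1-(n+2)/p$, and put $|u|_*=\sup_t\|u(t)\|_{C^{1+\delta}(\bar O)}$.

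### 2.1 Classical facts

Besides standard properties of Sobolev spaces, we use the following facts. They apply to $O$ because it is diffeomorphic to a smooth bounded domain in $\mathbb R^n$, namely a collar of an embedded torus.

**Elliptic equations** ([GT, Chapters 8 and 9], [M, §5.5]). Let $M\in C^\delta(\bar O)$ be a uniformly elliptic matrix, not necessarily symmetric. The Dirichlet problem for $\operatorname{div}(M\nabla\,\cdot\,)$ obeys the maximum principle. It is uniquely solvable in $C^{1+\delta}$, in $W^1_p$ and, for smooth $M$, in every $W_p^k$, given data of the corresponding regularity. Moreover,
$$\|u\|_{C^{1+\delta}}\le C\big(\|f\|_{C^\delta}+\|u\|_{C^{1+\delta}(\partial O)}\big)\quad\text{if }\operatorname{div}(M\nabla u)=\operatorname{div}f, \tag{E1}$$
$$\|u\|_{W^1_p}\le C\big(\|\operatorname{div}(M\nabla u)\|_{W_p^{-1}}+\|u\|_{W_p^{1-1/p}(\partial O)}\big), \tag{E2}$$
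$$\|u\|_{W^2_p}\le C\big(\|M:\nabla^2u\|_{L_p}+\|u\|_{W_p^{2-1/p}(\partial O)}\big)\quad\text{for }u\in W^2_p. \tag{E3}$$
The constants depend on $M$ only through its ellipticity constant and its $C^\delta$ norm.

**Parabolic equations** ([LSU, Theorem IV.9.1]). Let $M\in C^\delta(\bar O\times\bar J)$ be uniformly elliptic, and let $b,f\in L_p(O\times J)$. The equation $u_t-M:\nabla^2u+b\cdot\nabla u=f$ has a unique solution in $W^{2,1}_p$ with the lateral values of a given $W^{2,1}_p$ function and a given compatible initial value in $W_p^{2-2/p}$. For zero initial and lateral values,
$$\|u\|_{W_p^{2,1}}\le C\|u_t-M:\nabla^2u\|_p, \tag{P}$$
with the same dependence of $C$ on $M$.

**Embedding and traces** ([LSU, Lemmas II.3.3 and II.3.4]). If $u\in W_p^{2,1}$, then $u,\nabla u\in C^{2\delta}(\bar O\times\bar J)$, and $\nabla u|_{\partial O}\in W_p^{1/2-1/(2p)}(J;L_p)$.

If also $u(0)=0$, extension by zero to $(T-1,T)$ shows that the embedding constant is independent of $T$. The sup norms of $u$ and $\nabla u$ then gain a factor $T^{2\delta}$, and interpolation gives
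$$|u|_*+\|\nabla u\|_{C^\delta(\bar O\times\bar J)}\le CT^\delta\|u\|_{W_p^{2,1}}\qquad\text{if }u(0)=0. \tag{5}$$

### 2.2 The bulk problems for a given front

**Lemma 1.** *Let $M\in W^1_p(O\times J)$ be uniformly elliptic and let $w\in X$. For each $t$, let $u(t)$ solve $\operatorname{div}(M\nabla u)=0$ with $u=w$ on $\partial O$. Then $u\in X$ and*
$$\|u\|_X\le C(\|w\|_X+|w|_*).$$
*The constant depends on $M$ only through its ellipticity constant and its norms in $C^\delta$ and $W^1_p$.*

*Proof.* By (E1), $|u|_*\le C|w|_*$. Expanding the divergence and using (E3) gives, for almost every $t$,
$$\|u(t)\|_{W^2_p}\le C\big(|w|_*\|M(t)\|_{W^1_p}+\|w(t)\|_{W^2_p}\big).$$
To justify this, first replace $M(t)$ by mollifications. The corresponding solutions lie in $W^2_p$, obey both bounds uniformly, and converge to $u(t)$ by (E2).

Next, $\operatorname{div}\big(M(t)\nabla(u(t)-u(s))\big)=\operatorname{div}\big((M(s)-M(t))\nabla u(s)\big)$. So (E2) gives, for $s<t$,
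$$\|u(t)-u(s)\|_{W^1_p}\le C\int_s^t\big(|w|_*\|M_t\|_{L_p(O)}+\|w_t\|_{W^1_p(O)}\big).$$
This bounds $u_t$ in $L_p(J;W^1_p)$. ∎

Both elliptic equations in our problem have divergence form. Indeed, direct differentiation gives
$$a_\psi:\nabla^2\psi=\Delta_x\psi-\partial_y\frac{1+|\nabla_x\psi|^2}{\psi_y},\qquad \psi_y\,a_\psi:\nabla^2q-q_y\,a_\psi:\nabla^2\psi=\operatorname{div}(\psi_ya_\psi\nabla q). \tag{6}$$
Linearizing the first identity gives
$$-L^-\phi=\Delta_x\phi+\partial_y\Big(\frac{1+|\nabla_x\psi_0|^2}{\psi_{0,y}^2}\phi_y-\frac{2\nabla_x\psi_0\cdot\nabla_x\phi}{\psi_{0,y}}\Big)=:\operatorname{div}(M_0\nabla\phi).$$
The matrix $M_0$ lies in $W^1_p(\Omega_-\times(0,\tau))$, and its symmetric part is $a_{\psi_0}$.

**Lemma 2.** *Let $\varphi\in X_\Gamma$ with $\varphi(0)=0$.*

*(a) Problem (3) has exactly one solution $\phi^+\in W_p^{2,1}$, $\phi^-\in L_p(J;W^2_p)$. It satisfies $\phi^-\in X$ and $\phi^-(0)=0$. For small $T$,*
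$$\|\phi^\pm\|_{W_p^{2,1}}\le C\|\varphi\|_{X_\Gamma},\qquad |\phi^\pm|_*+\|\Lambda_0^\pm\phi^\pm\|_p\le o(1)\|\varphi\|_{X_\Gamma}. \tag{7}$$

*(b) If $\psi^\pm=\psi_0+\phi^\pm$ satisfies $\inf\psi_y^\pm>0$, then (1) has exactly one solution $q^+\in W_p^{2,1}$, $q^-\in L_p(J;W^2_p)$. Moreover $q^-\in X$.*

*Proof.* Let $w^\pm$ be the harmonic extension of $\varphi$ to $\Omega_\pm$ that vanishes on $\Sigma_\pm$. Then $w^\pm(0)=0$. By (E2), (E3) and (5), $\|w^\pm\|_X+|w^\pm|_*\le C\|\varphi\|_{X_\Gamma}$.

The parabolic theory gives $\phi^+$ and $q^+$, since the first-order coefficients of their equations lie in $L_p$. Lemma 1 with $M=M_0$ and $w=w^-$ gives $\phi^-$ and its bound. Lemma 1 with $M=\psi_ya_\psi$ and $w=1+y/H$ gives $q^-$. The elliptic solutions are unique at each fixed time. In particular $\phi^-(0)=0$.

Applying (P) to $\phi^+-w^+$ and using (5), we get
$$\|\phi^+\|_{W^{2,1}_p}\le C\|w^+\|_X+CT^\delta\|b_0\|_p\|\phi^+\|_{W_p^{2,1}}.$$
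For small $T$ the last term is absorbed. The second bound in (7) follows from (5) and $\Lambda_0^\pm\phi^\pm=-b_0\cdot\nabla\phi^\pm$. ∎

### 2.3 Spaces for the fixed point

Put
$$Y=C(\mathbb T\times\bar J)\cap L_p(J;W_p^{1-1/p}(\mathbb T)),\qquad Z=\{\varphi\in X_\Gamma:\ \varphi_t\in Y,\ \varphi(0)=0\},$$
with norms
$$\|g\|_Y=\|g\|_\infty+\|g\|_{L_p(J;W_p^{1-1/p})},\qquad\|\varphi\|_Z=\|\varphi\|_{L_p(J;W_p^{2-1/p})}+\|\varphi_t\|_Y.$$
The sup norm of $\varphi_t$ is what will make the time derivative in the heat equation a small term.

We use the difference-quotient norm on $W_p^{1-1/p}$. It shows that composition with a Lipschitz function preserves bounded subsets of $Y$, and it gives the first inequality below. The second is the trace theorem, for $u\in W_p^{2,1}$:
$$\|fg\|_Y\le\|f\|_\infty\|g\|_Y+\|f\|_Y\|g\|_\infty,\qquad \big\|\nabla u|_{y=0}\big\|_Y\le C\big(\|\nabla^2u\|_p+\|\nabla u\|_\infty\big). \tag{8}$$

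## 3. One elliptic phase

Let $G(x)$ be a smooth symmetric $(n-1)\times(n-1)$ matrix on $\mathbb T$, and let $B=(B',B_n):\mathbb T\to\mathbb R^n$ be smooth. Assume that, for some $m\in(0,1]$,
$$G\ge mI,\qquad B_n\ge m,\qquad\|G\|_{C^\delta}\le1/m,\qquad|B|\le1/m. \tag{9}$$
In this section $C$ depends only on $n,p,\delta,m$. The constants $K$, the bounds $o(1)$ and the required smallness of $T$ may also depend on bounds for derivatives of $G$ and $B$.

Let $S=\mathbb T\times(0,1)$ and $\mathcal A=\partial_y^2+\operatorname{div}_x(G\nabla_x\,\cdot\,)$. From (E3), after interpolating the first-order term,
$$\|v\|_{W^2_p(S)}\le C\|\mathcal Av\|_{L_p(S)}+C\|v\|_{W_p^{2-1/p}(\partial S)}+K\|v\|_{L_p(S)}. \tag{10}$$

For $\varphi\in Z$, put $N=\|\varphi\|_Z$ and define $V$ at each time by
$$\mathcal AV=0\ \text{ in }S,\qquad V|_{y=0}=\varphi,\qquad V|_{y=1}=0.$$
Then $V_t$ solves the same problem with datum $\varphi_t$. The maximum principle gives $\|V_t\|_p\le T^{1/p}N$, and (E2) gives $\|V_t\|_{L_p(J;W^1_p)}\le CN$. Since $V(0)=0$, also $\|V\|_{L_p(J;W^1_p)}\le CTN$. With (10) and (5) we obtain, for small $T$,
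$$\|V\|_X\le CN,\qquad\|V\|_{W^1_p(S\times J)}+\|\nabla V\|_\infty\le o(1)N. \tag{11}$$

**Lemma 3.** *For small $T$, the operator $\mathcal T_B\varphi=\varphi_t-B\cdot\nabla V|_{y=0}$ is an isomorphism $Z\to Y$, and $\|\mathcal T_B^{-1}\|\le C$.*

*Proof.* The operator is bounded by (8) and (11). Put $g=\mathcal T_B\varphi$. We first show $N\le C\|g\|_Y$. By mollifying in $x$ we may assume $\varphi\in C^1(\bar J;C^\infty(\mathbb T))$, so that $V$ and $V_t$ are smooth in space.

Extend the boundary operator into the strip by setting
$$b=(1-y)B(x),\qquad D=\partial_t-b\cdot\nabla,\qquad U=DV.$$

*Step 1: $U$ solves a Dirichlet problem.* We have $U=g$ at $y=0$ and $U=0$ at $y=1$. Also $\mathcal AU=-[\mathcal A,b\cdot\nabla]V$. The commutator is a second-order spatial operator with smooth coefficients, so it maps $W^1_p$ to $W_p^{-1}$. By (E2) and (11),
$$\|\nabla U\|_p\le C\|g\|_Y+o(1)N,\qquad\|U\|_p\le o(1)N.$$

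*Step 2: weighted second derivatives.* If $v$ vanishes at $y=1$, then $yv$ vanishes on $\partial S$, and $\mathcal A(yv)=y\mathcal Av+2v_y$. Applying (10) to $yv$ gives
$$\|y\nabla^2v\|_p\le C\|y\mathcal Av\|_p+C\|\nabla v\|_p+K\|v\|_p.$$
For $v=V$ this yields $\|y\nabla^2V\|_p\le o(1)N$. Hence also $\|y\mathcal AU\|_p\le o(1)N$. For $v=U$ it then yields
$$\|y\nabla^2U\|_p\le C\|g\|_Y+o(1)N.$$

*Step 3: removing the weight.* Let $w=\partial_i\partial_jV$ be any second spatial derivative. Then $|Dw-\partial_i\partial_jU|\le K(|\nabla^2V|+|\nabla V|)$. By Step 2,
$$\|yDw\|_p\le C\|g\|_Y+o(1)N,\qquad\|yw\|_p\le o(1)N.$$
Since $w(0)=0$ and $yb$ vanishes on $\partial S$, integration by parts gives
$$p\iint y\,|w|^{p-2}w\,Dw=\int_Sy\,|w(T)|^p+\iint\operatorname{div}(yb)\,|w|^p.$$
Here $\operatorname{div}(yb)=(1-y)B_n+y\operatorname{div}b\ge m-Ky$. By Hölder's inequality,
$$m\|w\|_p\le p\|yDw\|_p+K\|yw\|_p.$$
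Therefore $\|\nabla^2V\|_p\le C\|g\|_Y+o(1)N$.

Now $\varphi=V|_{y=0}$ and $\varphi_t=g+B\cdot\nabla V|_{y=0}$. The trace theorem, (8) and (11) give $N\le C\|g\|_Y+o(1)N$. For small $T$ this is the desired estimate.

*Step 4: surjectivity.* The estimate is uniform along the segment from $B$ to the constant field $(0,1)$. By the method of continuity it suffices to treat $B=(0,1)$.

Let $e(x)$ be an eigenfunction of $-\operatorname{div}_x(G\nabla_x\,\cdot\,)$ with eigenvalue $\omega^2$. Separation of variables gives
$$\mathcal T_B\big(f(t)e\big)=\big(f'+(\omega\coth\omega) f\big)e,$$
where $\omega\coth\omega$ means $1$ if $\omega=0$. Solving this ordinary differential equation with $f(0)=0$ shows that the range contains $k(t)e(x)$ for every $k\in C(\bar J)$. These products span a dense subspace of $Y$: mollify in $x$, then expand in eigenfunctions. The range is closed by the estimate, so it equals $Y$. ∎

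## 4. Two phases, by reflection

From now on $C$ depends only on the data of the theorem. Let $\mathbf z_0\in Y$ be the vector $\mathbf z$ formed from $\psi_0$ and $q_0^\pm$. Let $\ell,k^+,k^-\in Y$ be the derivatives of $F$ at $\mathbf z_0$ with respect to $\nabla_x\psi,\psi_y^+,\psi_y^-$. Condition (4) says exactly that
$$k^+-k^-=-\frac{1+|\nabla_x\psi_0|^2}{\psi_{0,y}^2}\big(\beta\,\partial_yq_0^++\alpha\,\partial_yq_0^-\big)>0\quad\text{at }t=0. \tag{12}$$
For $\varphi\in Z$, with $\phi^\pm$ from Lemma 2, define
$$\mathcal T\varphi=\varphi_t-\ell\cdot\nabla_x\varphi-\big(k^+\phi_y^++k^-\phi_y^-\big)\big|_\Gamma .$$

**Lemma 4.** *For small $T$, the operator $\mathcal T:Z\to Y$ is an isomorphism, and $\|\mathcal T^{-1}\|\le C_0$ with $C_0$ independent of $T$.*

*Proof.* We approximate both $\phi^+$ and $\phi^-$ using a single function $V$ from Section 3.

*Step 1: the coefficients.* At $y=t=0$, complete the square:
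$$a_{\psi_0}(\xi,r)\cdot(\xi,r)=\lambda(x)\big[(r-c_0(x)\cdot\xi)^2+G_0(x)\xi\cdot\xi\big]. \tag{13}$$
Here $\lambda,c_0,G_0\in C^\delta(\mathbb T)$, $\lambda>0$, and $G_0$ is symmetric and positive definite.

Given $\varepsilon\in(0,1)$, let $c$ and $G$ be mollifications of $c_0$ and $G_0$ that are uniformly within $\varepsilon$ of them. Put
$$\tilde B=\big(\ell+(k^++k^-)c,\ k^+-k^-\big),$$
and let $B$ be a mollification of $\tilde B(\cdot,0)$ that is uniformly within $\varepsilon$ of it. By (12), condition (9) holds with $m$ independent of $\varepsilon$. Below, $K$ and $o(1)$ may depend on $\varepsilon$, but $C$ does not.

*Step 2: the reflection.* Define
$$\Theta(x,y)=(x+yc(x),\,|y|).$$
At $y=\pm0$, its Jacobian matrix satisfies $\Theta'^{\top}(\xi,r)=(\xi,\ c\cdot\xi\pm r)$. So (13) shows that, on both sides of $\Gamma$,
$$\big|\Theta'a_{\psi_0}\Theta'^{\top}-\lambda(x)\operatorname{diag}(G,1)\circ\Theta\big|\le C\varepsilon \tag{14}$$
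at $y=t=0$. By continuity, (14) holds with twice the constant for $|y|,t\le\rho$, where $\rho=\rho(\varepsilon)<\min(H,1-H)$ is small. After decreasing $\rho$, the map $\Theta$ is a diffeomorphism of each collar $\{0\le\pm y\le\rho\}$ onto $\mathbb T\times[0,\rho]$, with $|\det\Theta'|\ge\frac12$.

Take $\chi\in C_c^\infty(-\rho,\rho)$ equal to $1$ near $0$, and let $T\le\rho$. Given $\varphi\in Z$, let $N$ and $V$ be as in Section 3, and put
$$\tilde\phi=\chi(y)\,V\circ\Theta.$$
Since $\mathcal AV=0$, we have $|\operatorname{diag}(G,1):\nabla^2V|\le K|\nabla V|$. The chain rule, (14) and (11) now give
$$\|\Lambda_0^\pm\tilde\phi\|_p\le C\varepsilon\|\nabla^2V\|_p+K\|V\|_{W^1_p(S\times J)}\le(C\varepsilon+o(1))N.$$
The time derivative in $\Lambda_0^+$ is included in the term with $K$.

*Step 3: comparison.* The functions $v^\pm=\phi^\pm-\tilde\phi$ vanish on $\partial\Omega_\pm$ and at $t=0$. By Step 2 and (7), the estimates (E3) and (P) give $\|\nabla^2v^\pm\|_p\le(C\varepsilon+o(1))N$. Also $\|v^\pm\|_{W_p^{2,1}}\le KN$, so $\|\nabla v^\pm\|_\infty\le o(1)N$ by (5). Thus (8) yields
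$$\big\|v_y^\pm|_\Gamma\big\|_Y\le(C\varepsilon+o(1))N.$$

On $\Gamma$ we have $\phi_y^\pm=c\cdot\nabla_xV\pm V_y+v_y^\pm$. Therefore
$$(\mathcal T-\mathcal T_B)\varphi=(B-\tilde B)\cdot\nabla V-k^+v_y^+-k^-v_y^-.$$
Here $\|B-\tilde B\|_\infty\le\varepsilon+o(1)$, $\|B-\tilde B\|_Y\le K$ and $\|k^\pm\|_Y\le C$. By (8) and (11),
$$\|\mathcal T-\mathcal T_B\|\le C\varepsilon+o(1).$$
Lemma 3 gives $\|\mathcal T_B^{-1}\|\le C$. Choose first $\varepsilon$ and then $T$ small. A Neumann series completes the proof. ∎

## 5. Proof of the theorem

For $\varphi\in Z$, let $\psi^\pm$ and $q^\pm$ be given by Lemma 2, provided $\inf\psi_y^\pm>0$. Then (1) and (3) hold, and it remains to solve
$$\Phi(\varphi):=\partial_t\psi_0|_\Gamma+\varphi_t-F(\mathbf z)=0.$$
We have $\Phi(\varphi)\in Y$, by (8) and because $\partial_t\psi_0\in W^1_p(\Omega\times(0,\tau))$ is continuous.

Let $C_1$ be the $Y$-norm of $\Phi(0)$ on $(0,\tau)$. Let $\mathcal B$ be the closed ball in $Z$ with centre $0$ and radius $2C_0C_1+1$. By (5) and (7), $\nabla\psi^\pm-\nabla\psi_0$ is $o(1)$ in $C^\delta$, uniformly on $\mathcal B$. So for small $T$ we have $\psi_y^\pm\ge\frac12\inf\partial_y\psi_0$, and $\Phi$ is defined on $\mathcal B$. The constants in (E1), (E3) and (P) for these charts are uniform.

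### 5.1 The bulk solutions depend weakly on the front

Let $\varphi_1,\varphi_2\in\mathcal B$ and $N=\|\varphi_1-\varphi_2\|_Z$. Work in either phase and omit the sign $\pm$. Write
$$\Lambda_j=\Lambda_{\psi_j},\qquad\phi=\psi_1-\psi_2,\qquad u=q_1-q_2,\qquad[v]=\|\nabla^2v\|_p+|v|_*.$$
We claim that
$$[u]\le o(1)N. \tag{15}$$

By (7), the coefficients of $\Lambda_1-\Lambda_2$ and the function $\psi_{1,y}^{-1}-\psi_{2,y}^{-1}$ are $o(1)N$ in the sup norm. Also by (7),
$$\Lambda_1\psi_1-\Lambda_2\psi_2=\Lambda_0\phi+(\Lambda_1-\Lambda_0)\phi+(\Lambda_1-\Lambda_2)\psi_2$$
is $o(1)N$ in $L_p$, and $\|\Lambda_j\psi_j\|_p\le C$. Subtracting the equations (1) gives
$$\Lambda_1u=\frac{\Lambda_1\psi_1}{\psi_{1,y}}u_y+q_{2,y}\Big(\frac{\Lambda_1\psi_1}{\psi_{1,y}}-\frac{\Lambda_2\psi_2}{\psi_{2,y}}\Big)-(\Lambda_1-\Lambda_2)q_2.$$
Hence
$$\|\Lambda_1u\|_p\le C|u|_*+o(1)[q_2]N.$$

In the parabolic phase, $u$ has zero initial and boundary values. So (5) and (P) give $|u|_*\le CT^\delta\|\Lambda_1u\|_p$, and the first term is absorbed.

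In the elliptic phase, put $M_j=\psi_{j,y}a_{\psi_j}$ for $j=1,2$. By (6), $\operatorname{div}(M_1\nabla u)=\operatorname{div}((M_2-M_1)\nabla q_2)$, and $u$ has zero boundary values. So (E1) gives $|u|_*\le C|\phi|_*|q_2|_*\le o(1)[q_2]N$.

In both cases (P) or (E3) now gives $[u]\le o(1)[q_2]N$. Taking $\varphi_2=0$ shows that $[q]\le[q_0]+o(1)\le C$ throughout $\mathcal B$. This proves (15).

### 5.2 Existence

By (7), (8) and (15),
$$\|\mathbf z_1-\mathbf z_2\|_Y\le CN,\qquad\|\mathbf z_1-\mathbf z_2\|_\infty\le o(1)N.$$
Moreover, the last two components of $\mathbf z_1-\mathbf z_2$, namely $u_y^\pm|_\Gamma$, are $o(1)N$ in $Y$. Write
$$F(\mathbf z_1)-F(\mathbf z_2)=(F'(\mathbf z_0)+\mathbf d)\cdot(\mathbf z_1-\mathbf z_2),\qquad\mathbf d=\int_0^1F'\big(\mathbf z_2+s(\mathbf z_1-\mathbf z_2)\big)\,ds-F'(\mathbf z_0).$$
The vectors $\mathbf z_j$ are bounded in $Y$ and uniformly $o(1)$-close to $\mathbf z_0$. They take values in a fixed compact convex set on which $F$ is smooth. So $\|\mathbf d\|_Y\le C$ and $\|\mathbf d\|_\infty\le o(1)$. By (8),
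$$\|\Phi(\varphi_1)-\Phi(\varphi_2)-\mathcal T(\varphi_1-\varphi_2)\|_Y\le o(1)\|\varphi_1-\varphi_2\|_Z.$$

By Lemma 4, for all small $T$ the map $\varphi\mapsto\varphi-\mathcal T^{-1}\Phi(\varphi)$ has Lipschitz constant at most $\frac12$ on $\mathcal B$. Its value at $0$ has norm at most $C_0C_1$, so it maps $\mathcal B$ into itself. Thus $\Phi$ has exactly one zero $\varphi$ in $\mathcal B$, and $\|\varphi\|_Z\le2C_0C_1$. This gives a solution with $q^-,\phi^-\in X$ and $\inf\psi_y^\pm>0$.

Fix $T$ so that these conclusions hold on $(0,T)$ and on every shorter interval $(0,t_1)$.

### 5.3 Uniqueness

Let $\tilde\varphi$ belong to another solution in the class of the theorem. Let $t_0$ be the largest time such that $\tilde\varphi=\varphi$ on $[0,t_0]$, and suppose $t_0<T$.

By Lemma 2(a), $\tilde\psi^\pm=\psi^\pm$ up to time $t_0$, and $\nabla\tilde\psi^\pm$ is continuous. So $\inf\tilde\psi_y^\pm>0$ up to some time $t_1>t_0$. On $(0,t_1)$ the functions $\tilde q^\pm$ are those of Lemma 2(b). Equation (2) then shows that $\tilde\varphi_t$ is continuous and agrees with $\varphi_t$ on $[0,t_0]$, even if $t_0=0$.

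Hence, on $(0,t_1)$, the function $\tilde\varphi$ is a zero of $\Phi$ in $Z$, and $\|\tilde\varphi-\varphi\|_Z\to0$ as $t_1\downarrow t_0$. For $t_1$ close to $t_0$, both functions lie in $\mathcal B$, so they coincide. This contradicts the choice of $t_0$. Thus $\tilde\varphi=\varphi$, and the other components agree by Lemma 2.

### 5.4 Fractional time regularity

All of $\psi^\pm,q^\pm$ lie in $W_p^{2,1}$. So $\mathbf z\in W_p^{1/2-1/(2p)}(J;L_p(\mathbb T))$ by the trace result in §2.1. The same holds for $F(\mathbf z)$, because $F$ is Lipschitz on the range of $\mathbf z$. It also holds for $\partial_t\psi_0|_\Gamma\in W_p^{1-1/p}(\mathbb T\times J)$. By (2),
$$\varphi\in W_p^{3/2-1/(2p)}(J;L_p(\mathbb T)).$$

Finally, $X\subset W^\theta_p(J;W_p^{2-\theta})$ is a standard mixed-derivative embedding. We recall its proof, in which constants may depend on $T$. Extend $u\in X$ to all $y,t\in\mathbb R$. Let $\Delta_j$ and $\Delta'_k$ be the Littlewood–Paley blocks in time and in space. The $p$-th power of the target norm is equivalent to the left side of
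$$\sum_{j,k\ge0}2^{(\theta j+(2-\theta)k)p}\|\Delta_j\Delta_k'u\|_p^p\le C\sum_k2^{2kp}\|\Delta'_ku\|_p^p+C\sum_j2^{jp}\|\Delta_j(u,\nabla u)\|_p^p.$$
To obtain this inequality, sum the geometric series over $j\le k$ and over $k<j$ separately. In the second case use $2^k\|\Delta_k'v\|_p\le C\|(v,\nabla v)\|_p$. The right side is at most $C\|u\|_X^p$, because $W^i_p\subset B^i_{pp}$ for $i=1,2$ and $p\ge2$ [T, §2.3.2]. This completes the proof. ∎
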